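\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}

\begin{document}

\title[Integrable sub-Riemannian Engel structures]{Sub-Riemannian Engel structures:
abnormal extremals as an obstruction to integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which left-invariant sub-Riemannian Engel structures are Liouville
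integrable by meromorphic functions or by functions rational in momenta. In particular,
the family of Beschastnyi and Medvedev contains all the integrable ones that have
strictly abnormal geodesics. For every left-invariant Engel structure we also find all
first integrals polynomial in momenta. Non-integrability follows from a necessary
condition that holds for rank two structures in any dimension, without any symmetry.
\end{abstract}

\maketitle

\section{Introduction}

A sub-Riemannian manifold carries two kinds of extremals. The normal ones are
trajectories of a Hamiltonian $H$ on the cotangent bundle. The abnormal ones lie in the
set of equilibria of this flow, and yet they may project to length
minimizers~\cite{Mon,LiuS}. Liouville integrability is a property of the normal flow,
so abnormal extremals are usually left out of its study. We show that in rank two they
obstruct it.

Left-invariant structures on three-dimensional Lie groups are integrable~\cite{Kr,MS}.
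Montgomery, Shapiro and Stolin~\cite{MSS} found a six-dimensional Carnot group of rank
three whose flow is not algebraically integrable. In rank two, Kruglikov, Vollmer and
Lukes-Gerakopoulos~\cite{KVL} showed by computer that certain Carnot groups of
dimensions $6$, $7$ and $8$ lack the last integral in low degrees. Numerical evidence
of chaos was also given in~\cite{BBKM}. Lokutsievskii and Sachkov~\cite{LS} proved
non-integrability for free Carnot groups of step at least four by separatrix splitting.

Our starting point is the work of Beschastnyi and Medvedev~\cite{BM} on Engel
structures, that is, structures of growth $(2,3,4)$. They attached to such a structure
six invariants $T_1,\dots,T_6$ and sorted the left-invariant ones into five types.
Their main theorem says that type~III has five independent first integrals, four of
them in involution, and has strictly abnormal geodesics when $T_4\neq0$. They also
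observed that Casimir functions occur only in types I and III. This leaves open whether
the other types are integrable by other means, and whether there are further integrals.
We answer both questions.

In Section~\ref{sec:def} we recall what we need from~\cite{BM} and introduce a function
$\tau$. It measures how fast a natural norm of the covector changes along an abnormal
extremal. In Section~\ref{sec:obs} we prove that integrability of a rank two structure
forces
\[
\tau=0
\]
(Theorem~\ref{thm:obs}). For an Engel structure, homogeneous or not, this reads
$T_2=0$. The same condition singles out the only integrable Carnot structure of growth
$(2,3,5,6)$, and so removes the bound on the degree in~\cite[Theorem~1]{KVL}.

In Section~\ref{sec:engel} we obtain our main result, Theorem~\ref{thm:main}: a
left-invariant Engel structure is integrable if and only if $T_2=0$. Thus non-integrable
left-invariant structures of rank two first appear in dimension four. We then show in
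Theorem~\ref{thm:five} that no analytic Engel structure has six independent meromorphic
integrals, so that the number five in~\cite{BM} is optimal. In the left-invariant case
every integral polynomial in momenta is a polynomial in $H$ and the Noether integrals.

The proof of Theorem~\ref{thm:obs} follows Poincar\'e's scheme of expanding an integral
and examining solvability conditions. The unperturbed system is the pendulum familiar
from the Engel group~\cite{AS}, and the conditions come from the classical reduction of
elliptic integrals. Theorem~\ref{thm:five} uses the nilpotent approximation~\cite{Bel}
and a lemma of Ziglin~\cite{Z}. Our results concern the classes of integrals in
Definition~\ref{def:int}. For integrals that are merely $C^\infty$ we prove only that
they are dependent to infinite order along the abnormal extremals with $\tau\ne0$.

\section{Rank two structures and their abnormal extremals}\label{sec:def}

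Let $\cD$ be a rank two distribution with a metric on a manifold $M$ of dimension $n$,
and let $\pi\colon T^*M\to M$ be the projection. Everything is $C^\infty$ unless stated
otherwise. For a local orthonormal frame $X_1,X_2$ of $\cD$ put
\begin{gather*}
X_3=[X_1,X_2],\qquad X_4=[X_1,X_3],\qquad X_5=[X_2,X_3],\\
X_6=[X_1,X_4],\qquad X_7=[X_2,X_4]=[X_1,X_5],\qquad X_8=[X_2,X_5].
\end{gather*}
We assume that $X_1,X_2,X_3$ are linearly independent and denote their span by $\cD^2$.
Let $h_i(\lambda)=\langle\lambda,X_i\rangle$. The Poisson bracket is normalized by
$\{h_i,h_j\}=\langle\lambda,[X_i,X_j]\rangle$, and $\vec F=\{F,\cdot\}$. The normal
geodesic flow is the flow of $\vec H$, where $H=\frac12(h_1^2+h_2^2)$.

\begin{definition}\label{def:int}
The structure is \emph{rationally integrable} over an open set $U\subset M$ if it has
$n$ commuting first integrals on $T^*U$ of the following kind. Each is a quotient of two
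polynomials in momenta with $C^\infty$ coefficients, and on a dense set the denominators
do not vanish and the differentials are independent.

A real-analytic structure is \emph{meromorphically integrable} near $\lambda\in T^*M$ if
on a connected neighbourhood of $\lambda$ it has $n$ commuting first integrals that are
quotients of real-analytic functions and whose differentials are independent somewhere.
\end{definition}

Put $\rho=\sqrt{h_4^2+h_5^2}$ and
\[
\Sigma=\{h_1=h_2=h_3=0,\ \rho\neq0\},\qquad r=\rho|_\Sigma .
\]
The set $\Sigma$ is open in the annihilator of $\cD^2$ and has dimension $2n-3$. The
vector field $Y=(h_4\vec h_2-h_5\vec h_1)/\rho$ is tangent to $\Sigma$. Its trajectories
there are the regular abnormal extremals of~\cite{LiuS}, parametrized by arc length. We
define a function on $\Sigma$ by
\begin{equation}\label{eq:tau}
\tau=\frac{Y(r)}{r}=\frac{(h_4^2-h_5^2)\,h_7+h_4h_5\,(h_8-h_6)}{r^3}.
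\end{equation}
It is homogeneous of degree zero in momenta. A change of the orthonormal frame leaves
$r$ unchanged and can only change the signs of $Y$ and $\tau$.

For an \emph{Engel structure} $n=4$ and the growth vector is $(2,3,4)$. In this case we
use the canonical frame of~\cite[Theorem~1]{BM}. Then $X_1,\dots,X_4$ is a frame of
$TM$, and the invariants $T_i$ are defined by
\[
X_5=T_6X_1+T_4X_2+T_2X_3,\qquad X_6\equiv T_5X_2+T_3X_3+T_1X_4 \pmod{X_1}.
\]
Hence $X_7=[X_1,X_5]\equiv T_2X_4$ modulo $\cD^2$. On $\Sigma$ we have $h_5=0$ and
$h_7=T_2h_4$, so
\begin{equation}\label{eq:tauT}
\tau=T_2\operatorname{sign}h_4 .
\end{equation}
A left-invariant Engel structure is of \emph{type I} if $T_2=T_4=T_6=0$, and of
\emph{type III} if $T_1=T_2=T_5=0$. We use the following facts.

\begin{proposition}[{\cite[Sections 2 and 3]{BM}}]\label{prop:BM}
Consider a left-invariant Engel structure.
\begin{enumerate}
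\item If $T_2=0$, the Jacobi identity gives $T_1T_4=T_1T_6=T_4T_5=T_5T_6=0$.
\item In type I the fields $X_2,X_3,X_4$ commute. In type III the field
$X_4+T_4X_1-T_3X_2$ is central.
\item The abnormal geodesics are the integral curves of $X_2$. They are strictly
abnormal if and only if $T_4\neq0$.
\item In type III there are four commuting analytic first integrals, including $H$, that
have degree at most two in momenta and are independent almost everywhere.
\end{enumerate}
\end{proposition}

\section{First integrals near abnormal extremals}\label{sec:obs}

A function or form is called \emph{flat} at a point if all its derivatives, including
its value, vanish there.

\begin{theorem}\label{thm:obs}
Let $\lambda\in\Sigma$ and $\tau(\lambda)\neq0$. Then the structure is not rationally
integrable over any neighbourhood of $\pi(\lambda)$, and it is not meromorphically
integrable near $\lambda$. Moreover, if $F^1,\dots,F^n$ are commuting $C^\infty$ first
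integrals near $\lambda$, then $dF^1\wedge\dots\wedge dF^n$ is flat at $\lambda$.
\end{theorem}

The proof needs four lemmas. The first is algebraic. In variables $k_1,k_2,k_3$, with an
invertible constant $r$, consider the pendulum
\[
V=k_3(k_1\p_{k_2}-k_2\p_{k_1})+rk_1\p_{k_3}
\]
and its first integrals
\[
H=\tfrac12(k_1^2+k_2^2),\qquad E=\tfrac12k_3^2-rk_2 .
\]
Direct computation gives
\begin{equation}\label{eq:exact}
V(k_3^{m+1})=(m+1)\,r\,k_1k_3^m,\qquad V(k_1k_3)=2rH-2Ek_2-3rk_2^2 .
\end{equation}

\begin{lemma}\label{lem:pend}
Let $\Bbbk$ be a field of characteristic zero and $\mathcal A$ a commutative
$\mathbb Q$-algebra, each containing $r^{\pm1}$.
\begin{enumerate}
\item The kernel of $V$ in $\Bbbk(k_1,k_2,k_3)$ is $\Bbbk(H,E)$.
\item If $\alpha+\beta k_2+\gamma k_3=VG$ with $\alpha,\beta,\gamma\in\Bbbk(H,E)$ and
$G\in\Bbbk(k_1,k_2,k_3)$, then $\alpha=\beta=\gamma=0$.
\item Every element of $\mathcal A[k_1,k_2,k_3]$ has the form
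$\alpha+\beta k_2+\gamma k_3+VS$ with $\alpha,\beta,\gamma\in\mathcal A[H,E]$ and
$S\in\mathcal A[k_1,k_2,k_3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=k_3$. Then
\[
k_2=\frac{t^2/2-E}{r},\qquad k_1^2=p(t):=2H-\frac{(t^2/2-E)^2}{r^2}.
\]
The quartic $p$ has four distinct roots over the algebraic closure of $\Bbbk(H,E)$.
Every rational function is uniquely of the form $A(t)+k_1B(t)$, with $A$ and $B$
rational in $t$ over $\Bbbk(H,E)$. Every element of $\mathcal A[k_1,k_2,k_3]$ has this
form with $A,B\in\mathcal A[H,E][t]$. We have
\[
V(A+k_1B)=rk_1A'+rL(B),\qquad L(B)=pB'+\tfrac12p'B .
\]

Suppose that $B$ has a pole of order $m$ at $t_0$. Then so does $L(B)$ if $p(t_0)=0$,
because $(\frac12-m)p'(t_0)\neq0$. If $p(t_0)\ne0$, then $L(B)$ has a pole of order
$m+1$. Moreover, $L(t^d)$ has degree $d+3$ and leading coefficient $-(d+2)/(4r^2)$.
Hence for $B\neq0$ the function $L(B)$ is never a polynomial of degree at most two. This
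proves (1) and (2). The same leading coefficient allows us to lower the degree of any
polynomial in $t$ to two modulo the image of $L$. Together with~\eqref{eq:exact} this
proves (3).
\end{proof}

We return to $T^*M$. Near $\lambda$ put
\[
k_1=\frac{h_4h_1+h_5h_2}{\rho},\qquad k_2=\frac{h_4h_2-h_5h_1}{\rho},\qquad
k_3=\{k_1,k_2\}.
\]
Then $H=\frac12(k_1^2+k_2^2)$, and $k_3-h_3$ lies in the ideal generated by $h_1,h_2$.
Thus $k_1,k_2,k_3$ are defining functions of $\Sigma$, and at points of $\Sigma$
\begin{equation}\label{eq:onSigma}
\vec k_2=Y,\qquad \{k_1,k_3\}=r,\qquad \{k_2,k_3\}=0 .
\end{equation}
Choose a local retraction $y$ onto $\Sigma$ and use $(y,k_1,k_2,k_3)$ as coordinates. We
regard $r$ and $\tau$ as functions of $y$.

Let $W\subset\Sigma$ be an open set in this chart on which $\tau$ does not vanish. Grade
the ring $\cP=C^\infty(W)[k_1,k_2,k_3]$ by giving $k_1,k_2,k_3$ the weights $2,2,1$.
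Taylor series along $W$ form the Poisson algebra $\hP=C^\infty(W)[[k_1,k_2,k_3]]$. We
write $F_j$ for the part of weight $j$ of a series $F$. In particular $F_0=F|_W$ for
$F\in\hP$.

\begin{lemma}\label{lem:exp}
We have $\vec H=V_1+V_2+\cdots$, where $V_j$ raises weights by $j$ and maps $\cP$ into
the ideal $(k_1,k_2)$. Here $V_1=V$ and
\[
V_2=(\sigma k_1+\tau k_2)\,k_3\p_{k_3}+k_1Z+k_2Y
\]
for some function $\sigma$ and some vector field $Z$ on $W$.
\end{lemma}

\begin{proof}
By~\eqref{eq:onSigma}, modulo terms of weight at least two,
\[
\{k_1,k_3\}=r+\sigma k_3,\qquad \{k_2,k_3\}=\tau'k_3
\]
for some functions $\sigma,\tau'$ of $y$. The Jacobi identity gives
$\{k_2,\{k_1,k_3\}\}=\{k_1,\{k_2,k_3\}\}$. On $\Sigma$ this reads $Y(r)=\tau'r$, so
$\tau'=\tau$. It remains to expand $\vec H=k_1\vec k_1+k_2\vec k_2$, using
$\vec H k_1=-k_2k_3$ and $\vec Hk_2=k_1k_3$.
\end{proof}

Let $\cQ$ be the graded ring of fractions $A/B$, where $A,B\in\cP$, the denominator is
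homogeneous, and $B(y,\cdot)$ is a non-zero polynomial for every $y\in W$. Such
denominators are not zero divisors. The next lemma is the only place where we use
$\tau\neq0$.

\begin{lemma}\label{lem:key}
Let $F=\sum_{j\ge j_0}F_j$ be a formal series with terms in $\cQ$ such that
$\vec HF=0$.
\begin{enumerate}
\item $F_{j_0}=\phi(y)H^{j_0/4}$ with $\phi\in C^\infty(W)$, and $\phi=0$ unless $4$
divides $j_0$.
\item If $j_0\ge0$, then $F\in\hP$.
\item If $F\in\hP$ and $F_0=0$, then $F\in H\hP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\ge j_0$ and assume that $F_i\in\cP$ for all $i<j$. For $j=j_0$ this is no
restriction. The terms of weights $j+1$ and $j+2$ in $\vec HF=0$ are
\begin{equation}\label{eq:two}
VF_j=-\sum_{l\ge2}V_lF_{j+1-l},\qquad
VF_{j+1}+V_2F_j=-\sum_{l\ge3}V_lF_{j+2-l}.
\end{equation}
Apply Lemma~\ref{lem:pend}(3) with $\mathcal A=C^\infty(W)$ to the right side of the
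first equation, and then Lemma~\ref{lem:pend}(2) for each fixed $y$. We find that this
side equals $VS$ for some $S\in\cP$ of weight $j$. So $F_j=S+f$ with $f\in\cQ$ and
$Vf=0$.

Where $k_1\neq0$, the functions $(y,H,E,k_3)$ are local coordinates, and in them
$V=rk_1\p_{k_3}$. Hence $f$ does not depend on $k_3$. Let $f_E$, $f_Y$, $f_Z$ be its
derivatives along $\p_E$, $Y$, $Z$ taken in these coordinates. They belong to $\cQ$ and
are annihilated by $V$. So for fixed $y$ they lie in $\R(H,E)$, as does $f$. Since
$V_2H=0$ and $Y(r)=\tau r$,
\[
V_2f=k_1f_Z+k_2f_Y+f_E\bigl(\tau(k_2k_3^2-rk_2^2)+k_1(\sigma k_3^2-k_2Z(r))\bigr).
\]
Fix $y$ and write $\equiv$ for equality modulo $V\bigl(\R(k_1,k_2,k_3)\bigr)$, which is
a vector space over $\R(H,E)$. By~\eqref{eq:exact} all the terms above that contain the
factor $k_1$ are $\equiv0$, and
\[
k_2k_3^2-rk_2^2=2Ek_2+rk_2^2\equiv\tfrac23rH+\tfrac43Ek_2 .
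\]
Therefore
\begin{equation}\label{eq:V2f}
V_2f\equiv\tfrac23\tau rHf_E+\bigl(\tfrac43\tau Ef_E+f_Y\bigr)k_2 .
\end{equation}

The second equation in~\eqref{eq:two} says that $V_2f+R\equiv0$, where
\[
R=V_2S+\sum_{l\ge3}V_lF_{j+2-l}\in(k_1,k_2)\subset\cP .
\]
Write $R=\alpha+\beta k_2+\gamma k_3+VS'$ as in Lemma~\ref{lem:pend}(3), and set
$k_1=k_2=0$. Then $R$, $VS'$ and $H$ vanish, and $E=k_3^2/2$. We get
\[
\alpha(0,k_3^2/2)+k_3\,\gamma(0,k_3^2/2)=0 .
\]
By parity in $k_3$ the first summand vanishes, so $\alpha=H\alpha_1$ with
$\alpha_1\in C^\infty(W)[H,E]$. Now~\eqref{eq:V2f} and Lemma~\ref{lem:pend}(2) give
\[
\tfrac23\tau r f_E=-\alpha_1 .
\]
As $\tau r$ does not vanish, $f_E\in C^\infty(W)[H,E]$. Thus $f=f'+f''$, where
$f'\in\cP$ has weight $j$ and $f''(y,\cdot)\in\R(H)$ for every $y$. By homogeneity
$f''=\phi(y)H^{j/4}$, with $\phi=0$ unless $4$ divides $j$. The function $\phi$ is smooth
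because $f''\in\cQ$.

For $j=j_0$ we may take $S=R=f'=0$, which proves (1). For $j\ge0$ we have obtained
$F_j\in\cP$, and induction proves (2). In case (3), part (1) gives $F_1=F_2=F_3=0$, so
part (2) applies to $F/H$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $G^1,\dots,G^m\in\hP$ be commuting first integrals. If $dG^1_0,\dots,dG^m_0$ are
independent at a point of $W$, then $m\le n-2$.
\end{lemma}

\begin{proof}
A first integral $G\in\hP$ satisfies $k_1\{k_1,G\}+k_2\{k_2,G\}=0$. Hence
$\{k_1,G\}=\Lambda k_2$ and $\{k_2,G\}=-\Lambda k_1$ for some $\Lambda\in\hP$. The
Jacobi identity gives
\[
\{k_3,G\}=-k_1\{k_1,\Lambda\}-k_2\{k_2,\Lambda\}.
\]
Thus $\vec G$ is tangent to $\Sigma$ at points of $W$. Let $\omega$ be the restriction
of the symplectic form to the tangent space of $\Sigma$ at the given point. Then
$\omega(\vec G^i,\cdot)=\pm dG_0^i$ and $\omega(\vec G^i,\vec G^j)=0$. So the $\vec G^i$
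span an $m$-dimensional isotropic subspace modulo the kernel of $\omega$. Since
$\dim\Sigma=2n-3$, the rank of $\omega$ is at most $2n-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Let $F^i=P^i/Q^i$, $1\le i\le n$, be commuting first integrals in one of the three
classes, with $Q^i=1$ in the $C^\infty$ case. Put
\[
\Omega=\bigwedge_{i=1}^n\,(Q^i\,dP^i-P^i\,dQ^i).
\]
We claim that every non-empty open $W\subset\Sigma$ close to $\lambda$ contains a
non-empty open set along which $\Omega$ is flat. In the $C^\infty$ case the theorem then
follows by continuity. In the other two cases, note that a function that is analytic, or
polynomial in momenta, and is flat along an open subset of $\Sigma$ vanishes on an open
subset of $T^*M$. Here we use that $\pi|_\Sigma$ is an open map. So the claim contradicts
independence.

By the same remark no $Q^i$ is flat along an open subset of $\Sigma$. After shrinking
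$W$ we may assume that the lowest term of each $Q^i$ is non-zero at every $y\in W$. Then
$F^i$ expands in a series with terms in $\cQ$. By Lemma~\ref{lem:key}(2) there is an
integer $s\geq 0$ such that all the series $\tilde F^i=H^sF^i$ belong to $\hP$. They
commute with $H$ and with each other.

Call a series over an open subset of $W$ \emph{derived} if it is obtained from
$H,\tilde F^1,\dots,\tilde F^n$ by finitely many operations of three kinds: restriction
to a smaller open set, substitution of several series into a smooth function, and
division by $H$ of a series divisible by $H$. These operations preserve involution, by
the chain rule and because $H$ is not a zero divisor. So derived series are commuting
first integrals.

Choose derived series $G=(G^1,\dots,G^m)$ over a non-empty open $W'\subset W$, with
$dG^1_0,\dots,dG^m_0$ independent at some point and with $m\geq0$ as large as possible.
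By Lemma~\ref{lem:iso}, $m\le n-2$. Shrink $W'$ to a coordinate cube on which
$G^1_0,\dots,G^m_0$ are some of the coordinates.

Let $K$ be derived over $W'$. By maximality, $K_0=\phi(G_0)$ for a smooth function
$\phi$. By Lemma~\ref{lem:key}(3), $K=\phi(G)+HK'$, and $K'$ is again derived over $W'$.
Iterating, we find for every $N$ smooth functions $\Phi^i_N$ such that
\[
\tilde F^i\equiv\Phi^i_N(H,G^1,\dots,G^m)\pmod{H^N}.
\]
Modulo $H^{N-1}$, the $n$ forms $\eta^i=H\,d\tilde F^i-s\tilde F^i\,dH$ are therefore
combinations of $dH,dG^1,\dots,dG^m$. There are at most $n-1$ of the latter, and $N$ is
arbitrary, so $\eta^1\wedge\dots\wedge\eta^n=0$. Since
$H^{s+1}(Q^idP^i-P^idQ^i)=(Q^i)^2\eta^i$, the Taylor series of $\Omega$ along $W'$
vanishes.
\end{proof}

Every neighbourhood of the zero covector $0_q$ contains a positive multiple of each
covector at $q$. Hence Theorem~\ref{thm:obs} also restricts integrability near the zero
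section. With~\eqref{eq:tauT} we obtain the following.

\begin{corollary}\label{cor:engel}
If an Engel structure is rationally integrable over $U$, then $T_2=0$ on $U$. If it is
meromorphically integrable near a covector $\lambda$ that annihilates $\cD^2$, possibly
$\lambda=0_q$, then $T_2=0$ near $\pi(\lambda)$.
\end{corollary}

\begin{remark}
The divergence of $X_2$ with respect to the volume form defined by the canonical frame
is $-2T_2$. So in an integrable Engel structure the abnormal flow preserves volume. We do
not claim the converse for non-homogeneous structures.
\end{remark}

\begin{corollary}\label{cor:carnot}
Consider a left-invariant metric on the first layer of a Carnot group with Lie algebra
$\g_1\oplus\g_2\oplus\cdots$, where $\dim\g_1=\dim\g_3=2$. Suppose that the structure is
rationally integrable over some non-empty open set, or meromorphically integrable near a
zero covector. Then $[X_1,X_5]=0$ and $[X_1,X_4]=[X_2,X_5]$. In particular
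$\dim\g_4\le1$.
\end{corollary}

\begin{proof}
The numerator in~\eqref{eq:tau} must vanish on the annihilator of $\g_1\oplus\g_2$.
There $h_4$, $h_5$ and the restriction of the covector to $\g_4$ vary independently.
Since $h_4^2-h_5^2$ and $h_4h_5$ are linearly independent, $X_7=0$ and $X_6=X_8$.
\end{proof}

For growth $(2,3,5,6)$ these relations define the maximally symmetric elliptic
structure, which is integrable by~\cite[Section~5.1]{KVL}. So it is the only integrable
one. The corollary also excludes growth $(2,3,5,7)$, and it covers the free group of
growth $(2,3,5,8)$ treated in~\cite{LS}.

\section{Engel structures and their first integrals}\label{sec:engel}

Let $G$ be a connected Lie group with Lie algebra $\g$ and a left-invariant Engel
structure. Let $\mu_1,\dots,\mu_4$ be the Hamiltonians of the right-invariant fields
that agree with $X_1,\dots,X_4$ at the identity. These \emph{Noether integrals} commute
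with all the $h_i$, and their differentials are independent everywhere. Since
$\vec h_1$ annihilates them, while $\vec h_1H=h_2h_3$, the five analytic integrals
$H,\mu_1,\dots,\mu_4$ are independent almost everywhere.

\begin{theorem}\label{thm:main}
For a left-invariant sub-Riemannian Engel structure the following are equivalent.
\begin{enumerate}
\item $T_2=0$.
\item The structure is of type I or III.
\item The Lie algebra $\g$ has no open coadjoint orbit.
\item There are four commuting analytic first integrals on $T^*G$, including $H$, that
have degree at most two in momenta and are independent almost everywhere.
\item The structure is rationally integrable over some non-empty open set, or it is
meromorphically integrable near some covector annihilating $\cD^2$.
\end{enumerate}
In particular, the structure is integrable and has strictly abnormal geodesics if and
only if it is of type III with $T_4\neq0$.
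\end{theorem}

\begin{proof}
If $T_2=0$, then Proposition~\ref{prop:BM}(1) gives $T_4=T_6=0$ or $T_1=T_5=0$. So (1)
and (2) are equivalent.

The Pfaffian of the matrix $(\{h_i,h_j\})_{i,j\le4}$ at $(h_1,\dots,h_4)=(0,0,0,1)$
equals $-T_2$. Hence (3) implies (1). Conversely, in types I and III the algebra has a
three-dimensional abelian subalgebra or a non-trivial centre. In both cases the matrix
is degenerate everywhere, so (2) implies (3).

In type I the integrals $H,\mu_2,\mu_3,\mu_4$ commute by Proposition~\ref{prop:BM}(2),
and type III is Proposition~\ref{prop:BM}(4). So (2) implies (4). Clearly (4) implies
(5), and (5) implies (1) by Corollary~\ref{cor:engel}. The last assertion follows from
Proposition~\ref{prop:BM}(3), because $T_4=0$ in type I.
\end{proof}

\begin{remark}
Non-integrable structures occur with both kinds of abnormal geodesics. The constants
$(T_1,\dots,T_6)=(0,1,0,0,0,0)$ and $(2,1,-2,-1,1,1)$ both appear in the classification
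of~\cite{BM}, the second in type V. Both structures are non-integrable, and only the
second has strictly abnormal geodesics.
\end{remark}

We now show that the five integrals above are essentially the only ones.

\begin{theorem}\label{thm:five}
\leavevmode
\begin{enumerate}
\item A real-analytic Engel structure has at most five functionally independent first
integrals that are meromorphic near a zero covector $0_q$. In the left-invariant case
every such integral is therefore functionally dependent on $H,\mu_1,\dots,\mu_4$.
\item For a left-invariant Engel structure, every first integral over a connected open
set $U\subset G$ that is polynomial in momenta with $C^\infty$ coefficients belongs to
$\R[H,\mu_1,\dots,\mu_4]$.
\end{enumerate}
\end{theorem}

We first treat the Engel group. In coordinates $(x,a,b,c)$ its frame is
\[
\hat X_1=\p_x,\qquad \hat X_2=\p_a+x\p_b+\tfrac12x^2\p_c .
\]
Its Hamiltonian $\hat H$ commutes with $p_a$, $p_b$, $p_c$ and $J=p_x+ap_b+bp_c$.

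\begin{lemma}\label{lem:flat}
The first integrals of $\hat H$ that are rational in all eight variables form the field
$\C(\hat H,J,p_a,p_b,p_c)$. The polynomial ones form the ring
$\C[\hat H,J,p_a,p_b,p_c]$. The five generators are algebraically independent.
\end{lemma}

\begin{proof}
Put $\Bbbk=\C(J,p_b,p_c)$, $r=p_c$, and
\[
k_1=p_x,\quad k_2=p_a+xp_b+\tfrac12x^2p_c,\quad k_3=p_b+xp_c,\quad
\theta=\frac{xp_x+ap_a+2bp_b+3cp_c}{2\hat H}.
\]
The field of all rational functions is $\mathbb L(a,\theta)$, where
$\mathbb L=\Bbbk(k_1,k_2,k_3)$. The flow acts on it as the derivation
\[
\delta=V+k_2\p_a+\p_\theta .
\]
Here $E=\frac12p_b^2-p_ap_c$, so $\Bbbk(\hat H,E)=\C(\hat H,J,p_a,p_b,p_c)$.

We use Ostrowski's classical argument. Let $P/Q$ be a first integral, where
$P,Q\in\mathbb L[a,\theta]$ are coprime and $Q$ has leading coefficient $1$ in the graded
lexicographic order. Then $Q$ divides $\delta Q$, but all monomials of $\delta Q$ are
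smaller than the leading monomial of $Q$. Hence $\delta Q=\delta P=0$.

Suppose that $P$ has degree $d\ge1$ in $(a,\theta)$, and let $P_d$, $P_{d-1}$ be its two
highest homogeneous parts. Then
\[
VP_d=0,\qquad VP_{d-1}+k_2\,\p_aP_d+\p_\theta P_d=0 .
\]
By Lemma~\ref{lem:pend}(1) the coefficients of $P_d$ lie in $\Bbbk(\hat H,E)$.
Lemma~\ref{lem:pend}(2), applied to the coefficient of each monomial in the second
equation, gives $\p_aP_d=\p_\theta P_d=0$. This is a contradiction. So $P\in\mathbb L$,
and then $P\in\Bbbk(\hat H,E)$. The same holds for $Q$.

Finally, the map $(\hat H,J,p_a,p_b,p_c)\colon\C^8\to\C^5$ takes every value with
$(p_b,p_c)\neq(0,0)$. Indeed, one can choose $p_x$ to adjust $\hat H$, and then $a$ or
$b$ to adjust $J$. This proves algebraic independence. Let a polynomial integral equal
$A/B$, with $A,B$ coprime polynomials in the five generators. Then $A$ vanishes on the
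zero set of $B$ outside a set of codimension two in $\C^5$. Therefore $B$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The nilpotent approximation of the canonical frame at $q$ is $\hat X_1,\hat X_2$. This
means that there are coordinates $(x,a,b,c)$ centred at $q$, of weights $1,1,2,3$, in
which $X_1-\hat X_1$ and $X_2-\hat X_2$ have non-negative weighted order~\cite{Bel}.
They can be chosen analytic if the structure is. Give $p_x,p_a,p_b,p_c$ the weights
$3,3,2,1$. Denote by $\hat F$ the part of lowest weight of a function $F$ at $0_q$; for
a quotient, take the quotient of the lowest parts. The lowest part of $H$ is $\hat H$,
and the Poisson bracket is homogeneous of weight $-4$. So if $F$ is a first integral of
$H$, then $\hat F$ is a first integral of $\hat H$.

(1) Ziglin's lemma~\cite{Z,BCRS} states the following. Given $m$ functionally
independent meromorphic germs at $0\in\C^N$, there are $m$ polynomials in them whose
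lowest homogeneous parts are algebraically independent. It holds for positive integer
weights as well: replace each variable of weight $w$ by the $w$-th power of a new
variable. Thus $m$ independent first integrals of $H$ produce $m$ algebraically
independent rational first integrals of $\hat H$. By Lemma~\ref{lem:flat}, $m\le5$.

(2) We may assume that the integral $F$ is homogeneous of degree $d$ in momenta. Let
$K_d$ and $\hat K_d$ be the parts of degree $d$ in momenta of $\R[H,\mu_1,\dots,\mu_4]$
and $\R[\hat H,J,p_a,p_b,p_c]$. They have the same finite dimension, because both sets of
generators are algebraically independent.

Fix $q\in U$. No non-zero element of $K_d$ is flat at $0_q$, so the lowest parts of
elements of $K_d$ span a space of dimension $\dim K_d$. By Lemma~\ref{lem:flat} this
space lies in $\hat K_d$, and hence equals it. If $F$ is not flat at $0_q$, then also
$\hat F\in\hat K_d$. So we can raise the weighted order of $F$ by subtracting an element
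of $K_d$. The weights occurring in $\hat K_d$ are bounded. After finitely many steps we
therefore obtain $P_q\in K_d$ such that the coefficients of $F-P_q$ are flat at $q$.

It remains to see that $P_q$ does not depend on $q$. Let $j^N_q$ denote the $N$-jet of
the coefficients at $q$. Near a given point, choose $N$ so that $j_q^N$ is injective on
$K_d$. Then the equation $j^N_q(F-P_q)=0$ shows that $P_q$ depends smoothly on $q$.
Differentiating it in $q$ and using $j_q^{N+1}(F-P_q)=0$, we get
$j^N_q(\p P_q/\p q)=0$. So $P_q$ is constant on $U$, and $F=P_q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Ardentov and Yu.~L. Sachkov, \emph{Cut time in sub-Riemannian problem
on Engel group}, arXiv:1408.6651.

\bibitem{BCRS} A.~Baider, R.~C. Churchill, D.~L. Rod and M.~F. Singer, \emph{On the
infinitesimal geometry of integrable systems}, in Mechanics Day, Fields Inst. Commun. 7,
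AMS, 1996, 5--56.

\bibitem{Bel} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in
Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{BM} I.~Beschastnyi and A.~Medvedev, \emph{Left-invariant sub-Riemannian Engel
structures: abnormal geodesics and integrability}, arXiv:1611.03634.

\bibitem{BBKM} I.~A. Bizyaev, A.~V. Borisov, A.~A. Kilin and I.~S. Mamaev,
\emph{Integrability and nonintegrability of sub-Riemannian geodesic flows on Carnot
groups}, Regul. Chaotic Dyn. 21 (2016), 759--774.

\bibitem{Kr} B.~Kruglikov, \emph{Examples of integrable sub-Riemannian geodesic flows},
arXiv:math/0105128.

\bibitem{KVL} B.~Kruglikov, A.~Vollmer and G.~Lukes-Gerakopoulos, \emph{On integrability
of certain rank 2 sub-Riemannian structures}, arXiv:1507.03082.

\bibitem{LiuS} W.~Liu and H.~J. Sussmann, \emph{Shortest paths for sub-Riemannian
metrics on rank-two distributions}, Mem. Amer. Math. Soc. 118 (1995), no.~564.

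\bibitem{LS} L.~V. Lokutsievskii and Yu.~L. Sachkov, \emph{Liouville integrability of
sub-Riemannian problems on Carnot groups of step 4 or greater}, Sb. Math. 209 (2018),
672--713.

\bibitem{MS} A.~P. Mashtakov and Yu.~L. Sachkov, \emph{Superintegrability of
sub-Riemannian problems on unimodular 3D Lie groups}, arXiv:1405.1716.

\bibitem{Mon} R.~Montgomery, \emph{Abnormal minimizers}, SIAM J. Control Optim. 32
(1994), 1605--1620.

\bibitem{MSS} R.~Montgomery, M.~Shapiro and A.~Stolin, \emph{A nonintegrable
sub-Riemannian geodesic flow on a Carnot group}, J. Dynam. Control Systems 3 (1997),
519--530.

\bibitem{Z} S.~L. Ziglin, \emph{Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. 16 (1982), 181--189.

\end{thebibliography}
\end{document}
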